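\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\md}{\overline{\rm mdim}_M}
\newcommand{\GK}{G_K^{\omega,U}}

\begin{document}
\title{Metric mean dimensions of saturated sets without specification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract.} We determine the packing, Bowen and upper capacity metric mean dimensions of the saturated set of every compact connected set of invariant measures. No orbit-tracing property is assumed. The only hypothesis is that ergodic measures are entropy-dense for each partition with null boundary. It follows from the approximate product property and from average shadowing, so our results extend the variational principles of Ji, Li and Yang and answer their question on weaker specification-like properties. We also prove that density of ergodic measures alone makes every such saturated set non-empty.

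As applications, we obtain the Pfister--Sullivan entropy formula for all asymptotically $h$-expansive systems with entropy-dense ergodic measures, and we treat level sets and irregular sets. Two examples show that the limit in the variational principles cannot be exchanged with the supremum or the infimum over measures.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A topological dynamical system (TDS) $(X,d,f)$ consists of a compact metric space $(X,d)$ and a homeomorphism $f$ of $X$. We write $M(X)\supset M_f(X)\supset M_f^e(X)$ for the Borel probability measures, the invariant ones and the ergodic ones, with the weak$^*$ topology. For $x\in X$, the limit points of the empirical measures $\E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$ form a compact connected set $V_f(x)\subset M_f(X)$. The \emph{saturated set} of a non-empty compact connected set $K\subset M_f(X)$ is
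$$G_K=\{x\in X:V_f(x)=K\}.$$
For $K=\{\mu\}$ this is the set $G_\mu$ of generic points of $\mu$.

Sigmund \cite{Sig} showed that $G_K\ne\emptyset$ under specification. Other tracing properties were used for the same purpose in \cite{GK,KLO2}. Bowen \cite{Bow} proved $h^B_{top}(f,G_\mu)=h_\mu(f)$ for ergodic $\mu$, and Pfister and Sullivan \cite{PS07} obtained
\begin{equation}\label{PS}
h_{top}^B(f,G_K)=\inf_{\mu\in K}h_\mu(f)
\end{equation}
under the $g$-almost product property and uniform separation. Packing and upper capacity entropies of $G_K$ were computed in \cite{ZCC,HTZ}, again under specification-like hypotheses.

When the entropy is infinite, one uses instead the metric mean dimension \cite{LW} and the Kolmogorov--Sinai $\epsilon$-entropy \cite{GS}
$$h_\mu(\epsilon):=\inf_{\diam\xi<\epsilon}h_\mu(f,\xi),$$
where $\xi$ runs over finite Borel partitions. Yuan \cite{Yuan} found the Bowen metric mean dimension of $G_K$ under the $g$-almost product property when $K$ lies in the convex hull of finitely many measures, and posed the case of general $K$ as a problem. Under specification, Ji, Li and Yang \cite{JLY} found the Bowen and upper capacity metric mean dimensions for connected $K$, and the packing one for convex $K$. Their work leaves the following points open.

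\noindent\emph{Questions:}
\begin{itemize}
\item[(1)] Do the formulas hold under weaker specification-like properties, and is convexity needed?
\item[(2)] Can the limit in $\epsilon$ be exchanged with the supremum or the infimum over $K$?
\end{itemize}

The answer to (2) is negative (Theorem \ref{exchange}). For (1), we show that neither convexity nor tracing of orbits is needed. The following condition on measures suffices.

\begin{defn}\label{LED}
A TDS has the \emph{local entropy-density property} if, for every $\mu\in M_f(X)$ and every finite Borel partition $\xi$ with $\mu(\partial\xi)=0$, there are $\nu_j\in M_f^e(X)$ with $\nu_j\to\mu$ and $h_{\nu_j}(f,\xi)\to h_\mu(f,\xi)$.
\end{defn}

Let $C_f(X)$ be the measure center, that is, the closure of the union of the supports of all invariant measures. Let $\omega_f(x)$ be the $\omega$-limit set of $x$. For an open set $U$ put
$$\GK:=G_K\cap U\cap\{x\in C_f(X):\omega_f(x)=C_f(X)\}.$$
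Under specification $C_f(X)=X$, and this is the set studied in \cite{JLY}.

\begin{thm}\label{main}
Let $(X,d,f)$ be a TDS with the local entropy-density property. Let $K\subset M_f(X)$ be non-empty, compact and connected, and let $U$ be an open set meeting $C_f(X)$. Then, for $Z=G_K$ and for $Z=\GK$,
\begin{align*}
\md^P(f,Z,d)&=\limsup_{\epsilon\to0}\frac1{|\log\epsilon|}\sup_{\mu\in K}h_\mu(\epsilon),\\
\md^B(f,Z,d)&=\limsup_{\epsilon\to0}\frac1{|\log\epsilon|}\inf_{\mu\in K}h_\mu(\epsilon),\\
\md^{UC}(f,Z,d)&=\md(f,X,d).
\end{align*}
The same holds for the lower dimensions, with $\liminf$ in place of $\limsup$.
\end{thm}

These formulas come from estimates that hold at every scale.

\begin{thm}\label{scale}
In the setting of Theorem \ref{main}, for all $\epsilon>0$ and $r>2\epsilon$,
\begin{align}
\sup_{\mu\in K}h_\mu(2r)&\le h^P_{top}(f,Z,\epsilon)\le\sup_{\mu\in K}h_\mu(\epsilon),\label{eP}\\
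\inf_{\mu\in K}h_\mu(r)&\le h^B_{top}(f,Z,\epsilon)\le\inf_{\mu\in K}h_\mu(\epsilon),\label{eB}\\
\sup_{\mu\in M_f(X)}h_\mu(r)&\le h^{UC}_{top}(f,Z,\epsilon)\le h^{UC}_{top}(f,X,\epsilon)\le\sup_{\mu\in M_f(X)}h_\mu(\epsilon).\label{eU}
\end{align}
\end{thm}

For the existence of points in $G_K$, no assumption on entropy is needed.

\begin{thm}\label{exist}
Suppose that $M_f^e(X)$ is dense in $M_f(X)$. Then $\GK\neq\emptyset$ for all $K$ and $U$ as in Theorem \ref{main}. In particular, every invariant measure has a generic point.
\end{thm}

The next theorem describes the scope of Definition \ref{LED}.

\begin{thm}\label{classes}
The following systems have the local entropy-density property:
\begin{itemize}
\item[(1)] systems with the approximate product property or the average shadowing property;
\item[(2)] asymptotically $h$-expansive systems whose ergodic measures are entropy-dense;
\item[(3)] the product of the shift on $[0,1]^{\mathbb Z}$ with a uniquely ergodic subshift $Y$ over a finite alphabet whose invariant measure is non-atomic.
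\end{itemize}
\end{thm}

Class (1) contains all systems with specification or the $g$-almost product property, and all transitive systems with shadowing \cite{KLO,Sun}. Hence Theorem \ref{main} contains \cite[Theorems 1.1, 1.2 and 1.4]{JLY} and solves Yuan's problem for homeomorphisms. In (3) one may take $Y$ minimal with positive entropy \cite{HK}. The product then has metric mean dimension one in the usual metric, but it lacks the approximate product property. Indeed, that property passes to factors and forces a minimal system to have zero entropy \cite{Sun}.

Taking $K=\{\mu\}$ gives the following.

\begin{cro}
Under the local entropy-density property, every $\mu\in M_f(X)$ satisfies
$$\md^B(f,G_\mu,d)=\md^P(f,G_\mu,d)=\limsup_{\epsilon\to0}\frac{h_\mu(\epsilon)}{|\log\epsilon|}.$$
\end{cro}

The lower bounds in \cite{PS07,JLY} come from Moran sets built by gluing orbit segments, which our hypothesis does not provide. We pass from an ergodic measure $\nu$ to a nearby ergodic measure $\nu'$ by approximating $\rho\nu+(1-\rho)\nu'$, with $\rho$ small, by an ergodic measure. The new measure still charges an open set that records the orbit built so far, and maximal inequalities control all later times. This yields one point of $G_K$ that escapes a prescribed sequence of small covers.

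The reduction of an entropy bound to a single point is the idea of the point-to-set principles; see \cite{GHR,Din}. Our Lemma \ref{avoid} is a uniform version, along sequences of measures, of an estimate for one ergodic measure that is essentially due to Shi \cite{Shi}; compare also \cite[Theorem 1.1]{Yuan}. Like Shi's proof, ours parses names into words of variable length. The upper bounds follow \cite{PS07,Yuan,JLY}. Theorem \ref{classes}(1) refines the entropy-density theorem of \cite{PS05}; for density of ergodic measures under asymptotic average shadowing, see \cite{BJK}. As in \cite{JLY}, and unlike \cite{PS07,Yuan}, we treat only invertible maps. The proof of Theorem \ref{scale} uses invertibility through Theorem \ref{covers}.

Section \ref{sec2} collects definitions and known facts. Section \ref{sec3} proves the theorems above, and Section \ref{sec4} contains the applications and the answer to Question (2).

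\section{Preliminaries}\label{sec2}

\subsection{Metric mean dimensions of subsets}

Let $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. We write $B_n(x,\epsilon)$ and $\overline B_n(x,\epsilon)$ for the open and closed $d_n$-balls, and call $n$ their order. Let $Z\subset X$. If $s_n(Z,\epsilon)$ is the largest size of a subset of $Z$ with pairwise $d_n$-distances greater than $\epsilon$, set
$$h^{UC}_{top}(f,Z,\epsilon)=\limsup_{n\to\infty}\tfrac1n\log s_n(Z,\epsilon).$$

Let $M(Z,s,N,\epsilon)$ be the infimum of $\sum_ie^{-sn_i}$ over countable covers of $Z$ by balls $B_{n_i}(x_i,\epsilon)$ with $n_i\ge N$. Let $P(Z,s,N,\epsilon)$ be the supremum of the same sum over disjoint families of balls $\overline B_{n_i}(x_i,\epsilon)$ with $x_i\in Z$ and $n_i\ge N$. Denote their limits as $N\to\infty$ by $M(Z,s,\epsilon)$ and $P(Z,s,\epsilon)$, and put $\mathcal P(Z,s,\epsilon)=\inf\{\sum_iP(Z_i,s,\epsilon):Z\subset\bigcup_{i\ge1}Z_i\}$. Then
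\begin{align*}
h^B_{top}(f,Z,\epsilon)&=\inf\{s>0:M(Z,s,\epsilon)=0\},\\
h^P_{top}(f,Z,\epsilon)&=\inf\{s>0:\mathcal P(Z,s,\epsilon)=0\}.
\end{align*}
For $S\in\{UC,B,P\}$ define
$$h^S_{top}(f,Z)=\lim_{\epsilon\to0}h^S_{top}(f,Z,\epsilon),\qquad \md^S(f,Z,d)=\limsup_{\epsilon\to0}\frac{h^S_{top}(f,Z,\epsilon)}{|\log\epsilon|}.$$
The lower dimensions use $\liminf$. We write $\md(f,X,d)=\md^{UC}(f,X,d)$. All these quantities are monotone in $Z$, and $\md^B\le\md^P\le\md^{UC}$; see \cite[Proposition 2.1]{JLY}.

\subsection{Entropy of partitions and covers}

We metrize $M(X)$ by $D(\mu,\nu)=\sum_{k\ge1}2^{-k}|\int\phi_k\,d\mu-\int\phi_k\,d\nu|$, where $\{\phi_k\}$ is dense in $C(X,[0,1])$. Thus $D\le1$ and $D$ is jointly convex. If $g$ preserves $\nu$, the maximal ergodic inequality states that
\begin{equation}\label{maxi}
\nu\{x:\#\{i<n:g^ix\in E\}>\gamma n\text{ for some }n\ge1\}\le\nu(E)/\gamma .
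\end{equation}

Partitions and covers are finite and Borel, and $\xi^N=\bigvee_{i<N}f^{-i}\xi$. We call $\xi$ \emph{$\mu$-regular} if its atoms have $\mu$-null boundaries. There are $\mu$-regular partitions of arbitrarily small diameter. For invariant $\mu$, regularity passes from $\xi$ to $\xi^N$.

We use the following standard facts \cite[Chapters 4 and 8]{Wal}. The map $\mu\mapsto h_\mu(f,\xi)$ is affine and respects the ergodic decomposition. Hence $h_\mu(\epsilon)$ is non-negative and concave in $\mu$. It increases to $h_\mu(f)$ as $\epsilon\downarrow0$. For $\nu\in M_f(X)$,
\begin{equation}\label{cond}
h_\nu(f,\eta)\le h_\nu(f,\xi)+\tfrac1NH_\nu(\eta^N|\xi^N).
\end{equation}
Suppose $\nu_j\to\mu$ in $M_f(X)$ and $\xi,\eta$ are $\mu$-regular. Letting $j\to\infty$ and then $N\to\infty$ in $h_{\nu_j}(f,\xi)\le\frac1NH_{\nu_j}(\xi^N)$ and in \eqref{cond} gives
\begin{align}
\limsup_jh_{\nu_j}(f,\xi)&\le h_\mu(f,\xi),\label{usc}\\
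\liminf_jh_{\nu_j}(f,\xi)&\ge h_\mu(f,\xi)+\liminf_jh_{\nu_j}(f,\eta)-h_\mu(f,\xi\vee\eta).\label{comp}
\end{align}
Finally, let $\pi\in M(X)$, $\bar\pi=\frac1n\sum_{i<n}f^i_*\pi$ and $l<n$. Misiurewicz's estimate from the proof of the variational principle \cite[Theorem 8.6]{Wal} reads
\begin{equation}\label{mis}
\tfrac1nH_\pi(\xi^n)\le\tfrac1lH_{\bar\pi}(\xi^l)+\tfrac{2l}n\log\#\xi .
\end{equation}

For a cover $\U$, write $\beta\succ\U$ if each atom of the partition $\beta$ lies in a member of $\U$, and put $H_\mu(\U)=\inf_{\beta\succ\U}H_\mu(\beta)$. Let $\mathcal N_\mu(\U,\delta)$ be the least number of members of $\U$ whose union has measure greater than $1-\delta$.

\begin{thm}[Shapira \cite{Sha}; see also \cite{HYZ}]\label{covers}
For $\mu\in M_f(X)$ and a finite Borel cover $\U$,
$$h_\mu(f,\U):=\inf_{\beta\succ\U}h_\mu(f,\beta)=\lim_{N\to\infty}\tfrac1NH_\mu(\U^N).$$
If $\mu$ is ergodic, this number also equals $\lim_N\frac1N\log\mathcal N_\mu(\U^N,\delta)$ for every $\delta\in(0,1)$.
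\end{thm}

When $\diam\xi<r$, let $\U(\xi,r)$ be the cover consisting of all unions of atoms of $\xi$ that have diameter less than $r$. By the definitions,
\begin{equation}\label{Ur}
h_\mu(f,\U(\xi,r))\ge h_\mu(r).
\end{equation}

\subsection{Specification-like properties and entropy density}

A TDS has the \emph{approximate product property} \cite{PS05} if the following holds for every $\theta>0$ and all large $n$. For any points $x_0,x_1,\dots$ there are $z\in X$ and integers $t_i$, with $t_0=0$ and $n\le t_{i+1}-t_i\le(1+\theta)n$, such that
$$\#\{0\le j<n:d(f^{t_i+j}z,f^jx_i)>\theta\}\le\theta n\quad\text{for all }i.$$

A sequence $(y_u)_{u\ge0}$ is a \emph{$\delta$-average pseudo-orbit} if the mean of $d(fy_u,y_{u+1})$ over every sufficiently long interval is less than $\delta$. The \emph{average shadowing property} \cite{Bla} says that for each $\theta>0$ there is $\delta>0$ such that every such sequence admits $z$ with $\limsup_n\frac1n\sum_{u<n}d(f^uz,y_u)<\theta$.

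Ergodic measures are \emph{entropy-dense} if every $\mu\in M_f(X)$ is a limit of ergodic measures $\nu_j$ with $\liminf_jh_{\nu_j}(f)\ge h_\mu(f)$. About asymptotically $h$-expansive systems we need only that their entropy is finite and that $h_\mu(\epsilon)\to h_\mu(f)$ uniformly on $M_f(X)$ \cite{Mis}.

\section{Proofs of main results}\label{sec3}

\subsection{Upper bounds}

The bounds of this subsection hold in every TDS.

\begin{lem}\label{count}
Let $\mu\in M_f(X)$ and $s>h_\mu(\epsilon)$. There is an open ball $O\subset M(X)$ centered at $\mu$ such that, for all large $n$, every subset of $\{x:\E_n(x)\in O\}$ with pairwise $d_n$-distances at least $\epsilon$ has at most $e^{sn}$ points.
\end{lem}

\begin{proof}
Take a partition $\{A_a\}$ of diameter less than $\epsilon$ with $h_\mu(f,\{A_a\})<s$. We first make it regular. Choose compact sets $E_a\subset A_a$, open sets $V_a\supset A_a$ of diameter less than $\epsilon$, and disjoint open sets $W_a$ with $E_a\subset W_a\subset V_a$. We can choose all $V_a,W_a$ with null boundaries. Give the points of $W_a$ the label $a$, and give any remaining point the first label $a$ for which it lies in $V_a$. The resulting partition $\xi$ is $\mu$-regular and has diameter less than $\epsilon$. Its $a$-th atom contains $E_a$, so $h_\mu(f,\xi)<s$ if $\mu(\bigcup E_a)$ is close to $1$.

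Choose $l$, $s'<s$ and $O$ such that $H_\nu(\xi^l)<ls'$ for all $\nu\in O$. Let $E$ be a set as in the statement and $\pi$ the uniform measure on it. Then $H_\pi(\xi^n)=\log\#E$, and $\bar\pi\in O$ because $O$ is convex. Now apply \eqref{mis}.
\end{proof}

\begin{lem}\label{upper}
Let $K\subset M_f(X)$ be non-empty and compact, and let $G^K=\{x:V_f(x)\subset K\}$. Then
$$h^P_{top}(f,G^K,\epsilon)\le\sup_{\mu\in K}h_\mu(\epsilon),\qquad h^B_{top}(f,G_K,\epsilon)\le\inf_{\mu\in K}h_\mu(\epsilon),$$
and $h^{UC}_{top}(f,X,\epsilon)\le\sup_{\mu\in M_f(X)}h_\mu(\epsilon)$.
\end{lem}

\begin{proof}
Let $t>s>\sup_Kh_\mu(\epsilon)$, and cover $K$ by balls $O_1,\dots,O_p$ from Lemma \ref{count}. Then $G^K$ is covered by the sets
$$R_k=\{x:\E_n(x)\in O_1\cup\dots\cup O_p\text{ for all }n\ge k\}.$$
For large $N$ we have $P(R_k,t,N,\epsilon)\le\sum_{n\ge N}pe^{(s-t)n}$. Hence $\mathcal P(G^K,t,\epsilon)=0$, which gives the first bound. If $K=M_f(X)$, then $R_k=X$ for large $k$, since every limit of measures $\E_n(x_n)$ with $n\to\infty$ is invariant. This gives the third bound.

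For the second, let $\mu\in K$ and $t>s>h_\mu(\epsilon)$, and take $O$ from Lemma \ref{count}. For large $n$, the set $\{x:\E_n(x)\in O\}$ is covered by at most $e^{sn}$ balls $B_n(\cdot,\epsilon)$. Each point of $G_K$ lies in infinitely many of these sets. So $M(G_K,t,N,\epsilon)\le\sum_{n\ge N}e^{(s-t)n}\to0$.
\end{proof}

\subsection{Estimates along convergent sequences of measures}

We first control all late empirical measures at once.

\begin{lem}\label{emp}
Let $O\subset M(X)$ be an open ball, and let $m$ be a finite convex combination of ergodic measures that all lie in $O$. If $\nu_j\to m$ in $M_f(X)$, then
$$\lim_{L\to\infty}\limsup_{j\to\infty}\nu_j\{x:\E_n(x)\notin O\text{ for some }n\ge L\}=0 .$$
\end{lem}

\begin{proof}
Write $O=B(\mu,R)$, and choose $\gamma>0$ so that the components of $m$ lie in $B(\mu,R-2\gamma)$. Let $\delta>0$. By the ergodic theorem there is $N$ such that the open set $T=\{x:D(\E_N(x),\mu)<R-2\gamma\}$ has $m(T)>1-\gamma\delta$. Then $\nu_j(T)>1-\gamma\delta$ for large $j$.

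By \eqref{maxi}, outside a set of $\nu_j$-measure at most $\delta$ we have $\#\{i<n:f^ix\notin T\}\le\gamma n$ for all $n$. For such $x$ and $n>N/\gamma$,
$$D(\E_n(x),\mu)\le\frac Nn+\frac1n\sum_{i<n}D(\E_N(f^ix),\mu)<\gamma+(R-2\gamma)+\gamma=R.\qedhere$$
\end{proof}

The next lemma plays the role of \eqref{maxi} for entropy. Let $g$ preserve $\nu$ and let $\alpha$ be a partition. For a word $w=(A_0,\dots,A_{q-1})$ of atoms of $\alpha$, put $|w|=q$, $[w]=\bigcap_ig^{-i}A_i$ and $p(w)=\prod_i\nu(A_i)$. For a set $\W$ of non-empty words, put $[\W]=\bigcup_{w\in\W}[w]$.

\begin{lem}\label{parse}
For every $t>0$,
$$t\,\nu([\W])\le H_\nu(\alpha)-h_\nu(g,\alpha)+\sum_{w\in\W}e^{t|w|}p(w).$$
\end{lem}

\begin{proof}
We may assume that $\W$ is finite, with words of length at most $q$. Denote the last sum by $\Theta$. Parse a word $v$ of length $n$ from the left as follows. If the remaining word has a prefix in $\W$, cut off the shortest one and mark it. Otherwise cut off one unmarked letter.

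Let $\ell(v)$ be the total length of the marked pieces. Every position at which a word of $\W$ occurs in $v$ lies in a marked piece. Therefore
$$\sum_{|v|=n}\nu([v])\ell(v)\ge(n-q)\nu([\W]).$$
Put $S_n=\sum_{|v|=n}p(v)e^{t\ell(v)}$ and $S_0=1$. Splitting off the first piece gives
$$S_n\le S_{n-1}+\sum_{w\in\W,\,|w|\le n}e^{t|w|}p(w)S_{n-|w|},$$
so $S_n\le(1+\Theta)^n$ by induction. By Jensen's inequality, summing over words of length $n$ with $\nu([v])>0$,
\begin{align*}
n\Theta\ge\log S_n&\ge\sum_v\nu([v])\log\frac{p(v)e^{t\ell(v)}}{\nu([v])}\\
&\ge t(n-q)\nu([\W])-nH_\nu(\alpha)+H_\nu\Big(\bigvee_{i<n}g^{-i}\alpha\Big).
\end{align*}
Divide by $n$ and let $n\to\infty$.
\end{proof}

We also use the greedy algorithm for set covers; compare \cite{HaK}.

\begin{lem}\label{greedy}
Let $\mu\in M(X)$, and let $\mathcal V$ be a cover whose members are unions of atoms of a partition $\alpha$. There is $\varphi:X\to[0,\infty)$, constant on the atoms of $\alpha$, such that for all $u\ge0$:
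\begin{itemize}
\item[(a)] $\int\varphi\,d\mu\ge H_\mu(\mathcal V)$;
\item[(b)] $\mu(V\cap\{\varphi>u\})<e^{-u}$ for every $V\in\mathcal V$;
\item[(c)] $\{\varphi\le u\}$ is covered, up to a $\mu$-null set, by at most $e^u$ members of $\mathcal V$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $V_1,V_2,\ldots\in\mathcal V$ successively so that $A_i=V_i\setminus\bigcup_{k<i}V_k$ has the largest possible measure. Stop when the union has full measure. Put $\varphi=-\log\mu(A_i)$ on $A_i$, and $\varphi=0$ on the remaining null set. Then (a) and (c) are immediate.

The numbers $\mu(A_i)$ do not increase. So $\{\varphi>u\}$ is either empty or equal to $\bigcup_{i\ge k}A_i$ for some $k$ with $\mu(A_k)<e^{-u}$. By the choice of $V_k$, this union meets each $V\in\mathcal V$ in measure at most $\mu(A_k)$.
\end{proof}

\begin{lem}\label{lsc}
Let $\nu_j\to\mu$ in $M_f(X)$, let $\xi$ be $\mu$-regular, and suppose $h_{\nu_j}(f,\xi)\to h_\mu(f,\xi)$. Then for $r>2\diam\xi$,
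$$\liminf_{j\to\infty}h_{\nu_j}(r-2\diam\xi)\ge h_\mu(r).$$
\end{lem}

\begin{proof}
Put $r'=r-2\diam\xi$ and $\U=\U(\xi,r)$. Fix $N$ and $a\in(0,1)$. Take $\varphi$ from Lemma \ref{greedy} for $\mu$, $\U^N$ and $\xi^N$. By (b), for $V\in\U^N$,
$$\int_Ve^{a\varphi}d\mu\le1+\int_0^\infty ae^{au}e^{-u}\,du=\frac1{1-a}.$$

Let $\nu\in M_f(X)$, and let $\beta$ be a partition with $\diam\beta<r'$. The atoms of $\xi$ that meet a given atom of $\beta$ have a union of diameter less than $r$. So each atom $B$ of $\beta^N$ lies in some $V\in\U^N$, and every atom of $\xi^N$ meeting $B$ lies in $V$. If $\nu(B)>0$, Jensen's inequality gives
$$\sum_{A\in\xi^N,\ \nu(A|B)>0}\nu(A|B)\log\frac{\nu(A)e^{a\varphi(A)}}{\nu(A|B)}\le\Lambda(\nu):=\log\max_{V\in\U^N}\int_Ve^{a\varphi}d\nu .$$
Averaging over $B$, we get $H_\nu(\xi^N|\beta^N)\le H_\nu(\xi^N)-a\int\varphi\,d\nu+\Lambda(\nu)$. The right side does not depend on $\beta$, so \eqref{cond} yields
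$$h_\nu(r')\ge h_\nu(f,\xi)-\frac1N\Big(H_\nu(\xi^N)-a\int\varphi\,d\nu+\Lambda(\nu)\Big).$$
The bracket depends continuously on the measures of the atoms of $\xi^N$. Taking $\nu=\nu_j$ and using (a), we obtain
$$\liminf_jh_{\nu_j}(r')\ge h_\mu(f,\xi)-\frac{H_\mu(\xi^N)}N+a\frac{H_\mu(\U^N)}N+\frac{\log(1-a)}N .$$
Let $N\to\infty$ and then $a\to1$, and use Theorem \ref{covers} and \eqref{Ur}.
\end{proof}

Fix $s,\epsilon>0$. A sequence $(\Gamma_n)$ of subsets of $X$ is \emph{$(s,\epsilon)$-thin} if each $\Gamma_n$ is a union of at most $e^{sn}$ balls $\overline B_n(\cdot,\epsilon)$. In particular each $\Gamma_n$ is closed. A measure $\mu\in M_f(X)$ is \emph{$(s,\epsilon)$-rich}, or simply \emph{rich}, if $h_\mu(r)>s$ for some $r>2\epsilon$.

\begin{lem}\label{avoid}
Let $(\Gamma_n)$ be $(s,\epsilon)$-thin. Let $m$ be a finite convex combination of ergodic measures $m_i$ with $h_{m_i}(r)>s$, and let $\xi$ be $m$-regular with $2\epsilon+2\diam\xi<r$. If $\nu_j\to m$ in $M_f(X)$ and $h_{\nu_j}(f,\xi)\to h_m(f,\xi)$, then
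$$\lim_{L\to\infty}\limsup_{j\to\infty}\nu_j\Big(\bigcup_{n\ge L}\Gamma_n\Big)=0 .$$
In particular, $\nu(\bigcup_{n\ge L}\Gamma_n)\to0$ for every rich ergodic measure $\nu$.
\end{lem}

\begin{proof}
We may assume that all weights in $m$ are positive. Put $\U=\U(\xi,r)$. Every closed $\epsilon$-ball lies in a member of $\U$. Choose $a<\min_ih_{m_i}(r)$ and $\gamma\in(0,1)$ with $(1-\gamma)a>s+3\gamma$. Let $\delta>0$.

Take $\varphi_N$ from Lemma \ref{greedy} for $m$, $\U^N$ and $\xi^N$, and set $T_N=\{\varphi_N>aN\}$. By (c), the complement of $T_N$ is covered, up to an $m$-null set, by at most $e^{aN}$ members of $\U^N$. Since $a<h_{m_i}(f,\U)$ by \eqref{Ur}, Theorem \ref{covers} gives $m_i(T_N)\to1$ for each $i$. Using (b) as well, we can fix $N$ with $e^{\gamma N}\ge2$ such that $T=T_N$ and $\nu=m$ satisfy
\begin{equation}\label{three}
\begin{gathered}
\nu(T)>1-\gamma\delta,\qquad\max_{V\in\U^N}\nu(T\cap V)<e^{-aN},\\
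H_\nu(\xi^N)-Nh_\nu(f,\xi)<\gamma\delta N .
\end{gathered}
\end{equation}
The sets involved are unions of atoms of $\xi^N$. Hence \eqref{three} also holds for $\nu=\nu_j$ when $j$ is large.

Fix any invariant $\nu$ satisfying \eqref{three}. We use words for $g=f^N$ and $\alpha=\xi^N$. Let $\W_q$ be the set of words $w$ of length $q$ such that at least $(1-\gamma)q$ letters of $w$ are contained in $T$, and $[w]$ meets some $\Gamma_n$ with $\lfloor n/N\rfloor=q$. By \eqref{maxi} for $f^N$, for every $Q\ge1$,
\begin{equation}\label{red}
\nu\Big(\bigcup_{n\ge QN}\Gamma_n\Big)\le\delta+\nu\Big(\bigcup_{q\ge Q}[\W_q]\Big).
\end{equation}

The sets $\Gamma_n$ with $\lfloor n/N\rfloor=q$ consist of at most $Ne^{s(q+1)N}$ balls in total. Each ball lies in a set $\bigcap_{i<q}f^{-iN}V_i$ with $V_i\in\U^N$. If $[w]$ meets this ball, then the $i$-th letter of $w$ is contained in $V_i$. There are at most $2^q$ choices for the positions of the letters contained in $T$. So \eqref{three} gives
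$$\sum_{w\in\W_q}p(w)\le Ne^{s(q+1)N}\,2^q\,e^{-(1-\gamma)aqN}\le Ne^{sN}e^{-2\gamma qN}.$$
Apply Lemma \ref{parse} with $t=\gamma N$, noting that $h_\nu(f^N,\xi^N)=Nh_\nu(f,\xi)$:
$$\gamma N\,\nu\Big(\bigcup_{q\ge Q}[\W_q]\Big)\le\gamma\delta N+Ne^{sN}\sum_{q\ge Q}e^{-\gamma qN}.$$
Thus the left side of \eqref{red} is at most $3\delta$ for some $Q$ that does not depend on $\nu$. This proves the first assertion. The second is the case of a constant sequence.
\end{proof}

\subsection{Construction of points in $\GK$}

\begin{lem}\label{pick}
Assume that ergodic measures are dense. Let $\mu\in M_f(X)$, let $O$ be an open neighborhood of $\mu$, and let $V$ be an open set meeting $C_f(X)$. Then there is an ergodic $\nu\in O$ with $\nu(V)>0$. If the system has the local entropy-density property and $\mu$ is rich, then $\nu$ can be chosen rich.
\end{lem}

\begin{proof}
Take $\lambda\in M_f(X)$ with $\lambda(V)>0$. For small $t>0$, the measure $\mu'=(1-t)\mu+t\lambda$ lies in $O$ and charges $V$. So does every measure close to $\mu'$, which proves the first assertion.

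If $\mu$ is rich and $t$ is small, concavity gives $h_{\mu'}(r)>s$ for some $r>2\epsilon$. Apply Definition \ref{LED} to $\mu'$ and a $\mu'$-regular $\xi$ with $2\epsilon+2\diam\xi<r$. By Lemma \ref{lsc}, the approximating measures are eventually rich.
\end{proof}

Part (1) of the next proposition is Theorem \ref{exist}.

\begin{prop}\label{point}
Let $K\subset M_f(X)$ be non-empty, compact and connected, and let $U$ be an open set meeting $C_f(X)$.
\begin{itemize}
\item[(1)] If ergodic measures are dense, then $\GK\ne\emptyset$.
\end{itemize}
Now assume the local entropy-density property, and let $(\Gamma_n)$ be $(s,\epsilon)$-thin.
\begin{itemize}
\item[(2)] If some $\mu^*\in K$ is rich, then some $z\in\GK$ lies outside infinitely many $\Gamma_n$.
\item[(3)] If every $\mu\in K$ is rich, then some $z\in\GK$ lies in only finitely many $\Gamma_n$.
\end{itemize}
\end{prop}

\begin{proof}
We treat the three cases together. In case (1), no measure is regarded as rich.

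\smallskip\noindent{\bf Step 1. Fix the targets.}
Since $K$ is compact and connected, for each $\delta>0$ there is a finite $\delta$-dense loop in $K$, based at any given point, with steps smaller than $\delta$. Concatenating such loops gives a sequence $(\mu_k)_{k\ge0}$ in $K$ such that $D(\mu_k,\mu_{k+1})\to0$ and every tail is dense in $K$. In case (2) we base the loops at $\mu^*$, so that $\mu^*$ occurs infinitely often. For $k\ge1$, let $O_k\subset M(X)$ be the open ball with center $\mu_k$ and radius $D(\mu_{k-1},\mu_k)+1/k$. Then $\mu_k\in O_k\cap O_{k+1}$.

Fix a countable base of $X$. Let $U_1=U$, and let $U_2,U_3,\dots$ list the basic sets that meet $C_f(X)$, each infinitely often. Define closed sets
$$F_{k,n}=\begin{cases}\{x:\E_n(x)\notin O_k\}&\text{in cases (1) and (2)},\\ \{x:\E_n(x)\notin O_k\}\cup\Gamma_n&\text{in case (3)},\end{cases}$$
and open sets
$$Q_k=\begin{cases}\bigcup_{n\ge k}f^{-n}U_k&\text{if $\mu_k$ is not rich},\\ \big(\bigcup_{n\ge k}f^{-n}U_k\big)\setminus\bigcap_{n\ge k}\Gamma_n&\text{if $\mu_k$ is rich}.\end{cases}$$

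\smallskip\noindent{\bf Step 2. Construct nested open sets.}
We construct ergodic measures $\nu_k$, open sets $W_k$ with $W_1=U$, and integers $L_1<L_2<\cdots$ such that
\begin{itemize}
\item[(a$_k$)] $\nu_k\in O_k\cap O_{k+1}$, $\nu_k(U_k)>0$, and $\nu_k$ is rich if $\mu_k$ is rich;
\item[(b$_k$)] $\nu_k\big(W_k\setminus\bigcup_{n\ge L_k}F_{k,n}\big)>0$;
\item[(c$_k$)] $\overline{W_{k+1}}\subset(W_k\cap Q_k)\setminus\bigcup_{L_k\le n<L_{k+1}}F_{k,n}$.
\end{itemize}
Lemma \ref{pick} gives $\nu_1$ with (a$_1$). Apply Lemma \ref{emp}, and in case (3) also Lemma \ref{avoid}, to the constant sequence $\nu_1$. This gives $L_1$ with (b$_1$).

Suppose that (a$_k$) and (b$_k$) hold. Then $\nu_k(Q_k)=1$, by ergodicity and the last assertion of Lemma \ref{avoid}. So there is a compact set
$$A\subset(W_k\cap Q_k)\setminus\bigcup_{n\ge L_k}F_{k,n}\qquad\text{with }\nu_k(A)>0 .$$
By Lemma \ref{pick}, there is an ergodic $\nu'$ with the three properties listed in (a$_{k+1}$). Fix $\rho\in(0,1)$ so small that
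$$m=\rho\nu_k+(1-\rho)\nu'$$
has these properties too; for richness, use concavity. Note that both $\nu_k$ and $\nu'$ lie in $O_{k+1}$.

Next we choose ergodic measures $\lambda_j\to m$. In case (1) any such sequence will do. Otherwise, take $r>2\epsilon$ such that $h_\lambda(r)>s$ for each rich $\lambda\in\{\nu_k,\nu',m\}$. Take an $m$-regular $\xi$ with $2\epsilon+2\diam\xi<r$, and require $h_{\lambda_j}(f,\xi)\to h_m(f,\xi)$. For large $j$, the measure $\lambda_j$ has the properties in (a$_{k+1}$): the first two are open conditions, and the third follows from Lemma \ref{lsc}.

Apply Lemma \ref{emp} to $m$ and $O_{k+1}$. In case (3) both $\nu_k$ and $\nu'$ are rich, so Lemma \ref{avoid} applies as well. We obtain $L_{k+1}>L_k$ with
\begin{equation}\label{future}
\limsup_j\lambda_j\Big(\bigcup_{n\ge L_{k+1}}F_{k+1,n}\Big)<\rho\,\nu_k(A).
\end{equation}
However large $L_{k+1}$ is, the right side of (c$_k$) is an open set containing $A$. Choose an open set $W_{k+1}\supset A$ whose closure lies in it. Then
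\begin{equation}\label{past}
\liminf_j\lambda_j(W_{k+1})\ge m(W_{k+1})\ge\rho\,\nu_k(A).
\end{equation}
By \eqref{future} and \eqref{past}, $\nu_{k+1}:=\lambda_j$ satisfies (b$_{k+1}$) for large $j$. This completes the induction.

\smallskip\noindent{\bf Step 3. Pass to the limit.}
The compact sets $\overline{W_k}\cap C_f(X)$ decrease, and they are non-empty because $\nu_k(W_k)>0$. Let $z$ lie in all of them. By (c$_k$), we have $z\in U$, $z\in Q_k$ for all $k$, and
$$z\notin F_{k,n}\quad\text{whenever }L_k\le n<L_{k+1}.$$
The radii of the balls $O_k$ tend to zero, so $(\E_n(z))$ and $(\mu_k)$ have the same limit points. Thus $V_f(z)=K$. The orbit of $z$ stays in $C_f(X)$ and visits each basic set meeting $C_f(X)$ at arbitrarily late times. So $\omega_f(z)=C_f(X)$, and $z\in\GK$.

In case (2), $\mu_k$ is rich for infinitely many $k$, and for each such $k$ there is $n\ge k$ with $z\notin\Gamma_n$. In case (3), $z\notin\Gamma_n$ for all $n\ge L_1$.
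\end{proof}

\subsection{Lower bounds and proofs of Theorems \ref{main} and \ref{scale}}

The upper bounds in Theorem \ref{scale} follow from Lemma \ref{upper}. It suffices to prove the lower bounds for $Z=\GK$. In each case we argue by contradiction.

\smallskip\noindent\emph{Packing entropy.} Suppose $h^P_{top}(f,Z,\epsilon)<t<s<h_\mu(2r)$ for some $\mu\in K$. Then $Z\subset\bigcup_{i\ge1}Z_i$, where $P(Z_i,t,N_i,\epsilon)<1$ for suitable $N_i$. For $n\ge N_i$, a maximal disjoint family of balls $\overline B_n(x,\epsilon)$ with $x\in Z_i$ has fewer than $e^{tn}$ members. The concentric closed balls of radius $2\epsilon$ cover $Z_i$.

Let $\Gamma_n$ be the union of these larger balls over all $i\le e^{(s-t)n}$ with $N_i\le n$. Then $(\Gamma_n)$ is $(s,2\epsilon)$-thin, and each point of $Z$ lies in $\Gamma_n$ for all large $n$. Since $\mu$ is $(s,2\epsilon)$-rich, this contradicts Proposition \ref{point}(2).

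\smallskip\noindent\emph{Bowen entropy.} Suppose $h^B_{top}(f,Z,\epsilon)<s<\inf_Kh_\mu(r)$. For each $k\ge1$, cover $Z$ by balls $B_{n_i}(x_i,\epsilon)$ with $n_i\ge k$ and $\sum_ie^{-sn_i}<2^{-k}$. Together these covers contain at most $e^{sn}$ balls of order $n$. Let $\Gamma_n$ be the union of the corresponding closed balls. Then $(\Gamma_n)$ is $(s,\epsilon)$-thin, and each point of $Z$ lies in infinitely many $\Gamma_n$. This contradicts Proposition \ref{point}(3).

\smallskip\noindent\emph{Upper capacity entropy.} Suppose $h^{UC}_{top}(f,Z,\epsilon)<s<h_\mu(r)$ for some $\mu\in M_f(X)$. Maximal separated sets give an $(s,\epsilon)$-thin sequence with $\overline Z\subset\Gamma_n$ for all large $n$. Proposition \ref{point}(1), applied to the open subsets of $U$, shows that $U\cap C_f(X)\subset\overline Z$. By Lemma \ref{pick} there is a rich ergodic $\nu$ with $\nu(U)>0$. Then $\nu(\Gamma_n)\ge\nu(U)$ for all large $n$, contrary to Lemma \ref{avoid}.

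\smallskip
This proves Theorem \ref{scale}. For Theorem \ref{main}, take $r=3\epsilon$, divide by $|\log\epsilon|$, and use $|\log c\epsilon|/|\log\epsilon|\to1$ for fixed $c>0$.\qed

\subsection{Proof of Theorem \ref{classes}}

Fix $\mu\in M_f(X)$ and a $\mu$-regular partition $\xi=\{A_1,\dots,A_p\}$. By \eqref{usc}, it is enough to find ergodic $\nu_j\to\mu$ with $\liminf_jh_{\nu_j}(f,\xi)\ge h_\mu(f,\xi)$.

\subsubsection{Approximate product property and average shadowing}

We use only the following common consequence of the two properties.
\begin{itemize}
\item[$(*)$] For every $\theta>0$ there is $n$ with the following property. Given $q\ge1$ and $x_0,\dots,x_{q-1}\in X$, put $y_{in+j}=f^jx_i$ for $0\le j<n$, and put $T=\lfloor(1+\theta)qn\rfloor$. Then there are $z\in X$ and a strictly increasing map $\iota:\{0,\dots,qn-1\}\to\{0,\dots,T-1\}$ such that $d(f^{\iota(u)}z,y_u)\le\theta$ for all but at most $\theta qn$ values of $u$.
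\end{itemize}
Under the approximate product property, take $\iota(in+j)=t_i+j$. Under average shadowing, take $\delta$ for the accuracy $\theta^2$, and take $n>\diam X/\delta$. The periodic repetition of $(y_u)$ is then a $\delta$-average pseudo-orbit. On some period the mean tracing error is below $\theta^2$, which gives $(*)$ with $\iota(u)=u$.

Let $0<\kappa<1/36$. Below, $o(1)$ denotes quantities that depend only on $\kappa$ and $p$ and tend to $0$ with $\kappa$. Choose compact sets $E_a\subset\operatorname{int}A_a$ whose union $E$ has $\mu(E)>1-\kappa$. Choose $\theta<\kappa$ so that the $2\theta$-neighborhood of each $E_a$ lies in $A_a$, and so that $d(x,y)\le\theta$ implies $D(\delta_x,\delta_y)\le\kappa$. Take $n$ from $(*)$.

Refine $(\xi\vee\{E,X\setminus E\})^n$ to a partition of $d_n$-diameter at most $\theta$, and move the $\mu$-mass of each atom to one of its points. Let $x_0,\dots,x_{q-1}$ be independent with the resulting finitely supported law. Then:
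\begin{itemize}
\item the law of each $y_u$ is within $\kappa$ of $\mu$, and $\mathbb P(y_u\notin E)<\kappa$;
\item the $\xi$-name of $(y_u)_{u<qn}$ has Shannon entropy $qH_\mu(\xi^n)\ge qn\,h_\mu(f,\xi)$.
\end{itemize}
Choose $z$ and $\iota$ by $(*)$ for each outcome. Call a time $t<T$ \emph{good} if $t=\iota(u)$ and $d(f^tz,y_u)\le\theta$ for some $u$, and \emph{bad} otherwise. There are at most $2\kappa T$ bad times. Let $\pi_q$ be the law of $z$, let $\lambda_q=\frac1T\sum_{t<T}f^t_*\pi_q$, and let $\lambda\in M_f(X)$ be a limit point of $(\lambda_q)$.

\smallskip\noindent{\bf Step 1. The entropy of $\lambda$.}
Choose $\theta'\in(\theta,2\theta)$ so that the open $\theta'$-neighborhoods $A_a'$ of the sets $E_a$ have $\lambda$-null boundaries. Together with the complement $A'_0$ of their union, they form a $\lambda$-regular partition $\xi'$.

The $\xi$-name of $(y_u)$ is determined by three data. The first is the atom of $(\xi')^T$ containing $z$. The second is the image of $\iota$, which omits at most $\kappa T$ times. The third is the word whose $u$-th letter is the $\xi$-atom of $y_u$ if $y_u\notin E$ or $\iota(u)$ is bad, and is blank otherwise. Its expected proportion of non-blank letters is at most $2\kappa$.

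By subadditivity and concavity of Shannon entropy, the last two data have entropy at most $o(1)T$. Hence $\frac1TH_{\pi_q}((\xi')^T)\ge h_\mu(f,\xi)-o(1)$. Letting $q\to\infty$ along the chosen subsequence and then $l\to\infty$ in \eqref{mis}, we get $h_\lambda(f,\xi')\ge h_\mu(f,\xi)-o(1)$.

Moreover $\lambda_q(A_0')\le3\kappa$, so $\lambda(A'_0)\le3\kappa$. Since $\xi\vee\{A'_0,X\setminus A'_0\}$ refines $\xi'$, we conclude that
\begin{equation}\label{lament}
h_\lambda(f,\xi)\ge h_\mu(f,\xi)-o(1).
\end{equation}

\smallskip\noindent{\bf Step 2. The ergodic components of $\lambda$.}
Fix $l\ge n/\kappa^2$, and for $u\le qn-l$ put $\mathcal F_u=\frac1l\sum_{v=u}^{u+l-1}\delta_{y_v}$. By independence of the blocks, each $\int\phi_k\,d\mathcal F_u$ has variance at most $n/l\le\kappa^2$. Hence $\mathbb E\,D(\mathcal F_u,\mu)\le2\kappa$.

Let $b(u)$ be the number of bad times in $[\iota(u),\iota(u)+l)\subset[0,T)$. The good times in this interval have the form $\iota(v)$ with $u\le v<u+l$. Therefore
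$$D(\E_l(f^{\iota(u)}z),\mathcal F_u)\le\kappa+b(u)/l,\qquad\sum_ub(u)\le2\kappa Tl .$$
At most $\kappa T+l$ times $t<T$ are not of the form $\iota(u)$ with $u\le qn-l$. Adding these estimates gives $\int D(\E_l(x),\mu)\,d\lambda_q\le6\kappa+l/T$, and so $\int D(\E_l(x),\mu)\,d\lambda\le6\kappa$.

Let $\tau$ be the ergodic decomposition of $\lambda$. Every invariant $\nu$ equals $\int\E_l(x)\,d\nu(x)$, so convexity gives $\int D(\nu,\mu)\,d\tau(\nu)\le6\kappa$. Thus $\tau\{\nu:D(\nu,\mu)>\sqrt\kappa\}\le6\sqrt\kappa<1$. We also have $h_\lambda(f,\xi)=\int h_\nu(f,\xi)\,d\tau$ and $0\le h_\nu(f,\xi)\le\log p$. By \eqref{lament}, some ergodic $\nu$ satisfies
$$D(\nu,\mu)\le\sqrt\kappa,\qquad h_\nu(f,\xi)\ge h_\mu(f,\xi)-o(1).$$
Letting $\kappa\to0$ proves (1).

\subsubsection{Asymptotically $h$-expansive systems}

Take ergodic $\nu_j\to\mu$ with $\liminf_jh_{\nu_j}(f)\ge h_\mu(f)$. Given $\gamma>0$, any sufficiently fine $\mu$-regular partition $\eta$ satisfies $h_\nu(f,\eta)\ge h_\nu(f)-\gamma$ for all $\nu\in M_f(X)$. By \eqref{comp}, $\liminf_jh_{\nu_j}(f,\xi)\ge h_\mu(f,\xi)-\gamma$. This proves (2).

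\subsubsection{Products with a uniquely ergodic subshift}

Let $\lambda$ be the invariant measure of $Y$, and disintegrate $\mu=\int\delta_y\times\mu_y\,d\lambda(y)$. Since $\lambda$ is aperiodic, for each $j$ there is a set $R\subset Y$ of positive measure whose return times are at least $j$. In particular $\lambda(R)\le1/j$. For almost every $y$, the visits of $y$ to $R$ cut $\mathbb Z$ into finite intervals $I$. Let $\nu_{j,y}$ be the product of the marginals of $\mu_y$ on the spaces $[0,1]^I$, and put $\nu_j=\int\delta_y\times\nu_{j,y}\,d\lambda(y)$.

The block on $I$ can be sampled from a uniform random variable attached to the left endpoint of $I$. Hence $\nu_j$ is a factor of the ergodic measure $\lambda\times{\rm Leb}^{\mathbb Z}$, and so it is ergodic. The window $[-k,k]$ lies in a single interval $I$ with probability at least $1-2k/j$. Therefore $\nu_j\to\mu$.

Let $\alpha$ partition the points $(y,x)$ according to $y_0$. Let $\beta$ partition them according to $x_0$, using short intervals with null endpoints. Subadditivity gives $H_{\nu_{j,y}}(\beta^n)\ge H_{\mu_y}(\beta^n)$. By the Abramov--Rokhlin formula,
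$$h_{\nu_j}(f,\alpha\vee\beta)=h_\lambda(\sigma)+\lim_n\frac1n\int H_{\nu_{j,y}}(\beta^n)\,d\lambda\ge h_\mu(f,\alpha\vee\beta),$$
where $\sigma$ is the shift on $Y$. The same inequality holds for $\eta=\bigvee_{|i|\le k}f^{-i}(\alpha\vee\beta)$. So \eqref{comp} gives $\liminf_jh_{\nu_j}(f,\xi)\ge h_\mu(f,\xi)-H_\mu(\xi|\eta)$. The last term tends to zero as $\diam\eta\to0$, which proves (3).\qed

\section{Applications of main results}\label{sec4}

\subsection{Topological entropies of saturated sets}

\begin{thm}
In the setting of Theorem \ref{main},
$$h^B_{top}(f,Z)=\lim_{\epsilon\to0}\inf_{\mu\in K}h_\mu(\epsilon),\qquad h^P_{top}(f,Z)=\sup_{\mu\in K}h_\mu(f),$$
and $h^{UC}_{top}(f,Z)=h_{top}(f)$. In particular, $h^B_{top}(f,G_\mu)=h_\mu(f)$ for all $\mu\in M_f(X)$. Moreover, \eqref{PS} holds in every asymptotically $h$-expansive TDS whose ergodic measures are entropy-dense.
\end{thm}

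\begin{proof}
Let $\epsilon\to0$ in Theorem \ref{scale} with $r=3\epsilon$. For the last assertion, use Theorem \ref{classes}(2) and the uniform convergence $h_\mu(\epsilon)\to h_\mu(f)$.
\end{proof}

Thus, for two-sided subshifts over a finite alphabet, entropy density alone implies the Pfister--Sullivan formula.

\subsection{Level sets and irregular sets}

Let $\psi\in C(X)$. Let $R_\psi(a)$ be the set of points whose Birkhoff averages of $\psi$ converge to $a$, and let $I_\psi$ be the set of points where they diverge. Put $M_f(\psi,a)=\{\mu\in M_f(X):\int\psi\,d\mu=a\}$. Formulas of the following type were proved under specification-like hypotheses in \cite{BR,LL,Yuan,JLY}.

\begin{thm}
Assume the local entropy-density property. If $M_f(\psi,a)\ne\emptyset$, then for $S\in\{B,P\}$,
$$\md^S(f,R_\psi(a),d)=\limsup_{\epsilon\to0}\frac1{|\log\epsilon|}\sup_{\mu\in M_f(\psi,a)}h_\mu(\epsilon).$$
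If $I_\psi\neq\emptyset$, then $\md^B(f,I_\psi,d)=\md(f,X,d)$.
\end{thm}

\begin{proof}
We have $R_\psi(a)=G^{M_f(\psi,a)}$, so Lemma \ref{upper} gives the upper bound. For the lower bound, apply \eqref{eB} to $G_\mu\subset R_\psi(a)$ for each $\mu\in M_f(\psi,a)$.

Suppose $I_\psi\ne\emptyset$. Then every $\mu\in M_f(X)$ admits $\mu'\in M_f(X)$ with $\int\psi\,d\mu'\ne\int\psi\,d\mu$. For $t\in(0,1)$, let $K$ be the segment from $\mu$ to $(1-t)\mu+t\mu'$. Then $G_K\subset I_\psi$. By \eqref{eB} and concavity, $h^B_{top}(f,I_\psi,\epsilon)\ge(1-t)h_\mu(3\epsilon)$. Let $t\to0$, take the supremum over $\mu$, and use \eqref{eU}.
\end{proof}

\subsection{The order of limits in the variational principles}

We now answer Question (2), which is raised in \cite[\S3.2.3]{JLY}. Consider the shift $\sigma$ on $[0,1]^{\mathbb Z}$ with $d(x,y)=\sum_n2^{-|n|}|x_n-y_n|$. This system has specification. Write ${\rm mrid}(\mu)=\lim_{\epsilon\to0}h_\mu(\epsilon)/|\log\epsilon|$ when the limit exists. The first example below adapts an idea that Lindenstrauss and Tsukamoto \cite{LT} used for their variational principle.

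\begin{thm}\label{exchange}
There are compact convex sets $K_1,K_2\subset M_\sigma([0,1]^{\mathbb Z})$ such that
\begin{itemize}
\item[(1)] ${\rm mrid}(\mu)=0$ for all $\mu\in K_1$, but $\md^P(\sigma,G_{K_1},d)=1$;
\item[(2)] ${\rm mrid}(\mu)=1$ for all $\mu\in K_2$, but $\md^B(\sigma,G_{K_2},d)=0$, and even $h^B_{top}(\sigma,G_{K_2})=0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\beta_k$ partition points according to the dyadic interval of length $2^{-k}$ containing $x_0$. For large $l$, the partition $\bigvee_{|i|\le l}\sigma^{-i}\beta_k$ has diameter less than $2^{2-k}$. Hence, for every invariant $\mu$,
\begin{equation}\label{dy}
h_\mu(2^{2-k})\le h_\mu(\sigma,\beta_k)\le k\log2 .
\end{equation}
So all the dimensions in the statement are at most $1$. In each example we choose measures $\mu_k\to\mu_0$ and take the set of all sums $\sum_{k\ge0}t_k\mu_k$ with $t_k\ge0$ and $\sum t_k=1$. This set is compact and convex.

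(1) Put $\epsilon_k=2^{-k}/k$. Let $\mu_k$ be the product measure whose coordinates are uniform on $\{j\epsilon_k:1\le j\le2^k\}$. These measures converge to the point mass $\mu_0$ at the zero sequence. A partition of diameter less than $\epsilon_k$ determines $x_0$ almost surely for $\mu_k$. So $h_{\mu_k}(\epsilon_k)\ge k\log2$, and Theorem \ref{main} gives $\md^P(\sigma,G_{K_1},d)=1$.

On the other hand, for $\mu=\sum_it_i\mu_i$ and any $l$,
$$h_\mu(\sigma,\beta_k)\le l\log2+k\log2\sum_{i>l}t_i .$$
By \eqref{dy}, letting $k\to\infty$ and then $l\to\infty$ gives ${\rm mrid}(\mu)=0$.

(2) Let $\mu_0={\rm Leb}^{\mathbb Z}$. For $k\ge1$, let $\mu_k$ be the law of
$$x_n=2^{-k}(\omega_{n\bmod k}+u_n),$$
where the $\omega_i$ are uniform on $\{0,\dots,2^k-1\}$, the $u_n$ are uniform on $[0,1)$, and all are independent. This law is invariant. Any $k$ consecutive coordinates are independent and uniform, so $\mu_k\to\mu_0$.

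The $\beta_k$-name is $k$-periodic almost surely for $\mu_k$, so $h_{\mu_k}(2^{2-k})=0$ by \eqref{dy}. Hence $\inf_{K_2}h_\mu(\epsilon)=0$ for every $\epsilon$, and $h^B_{top}(\sigma,G_{K_2},\epsilon)=0$ by Lemma \ref{upper}.

Finally, a Borel set of $d_n$-diameter less than $\epsilon<1$ has $\mu_k$-measure at most $(2^k\epsilon)^n$. Thus $h_{\mu_k}(\epsilon)\ge|\log\epsilon|-k\log2$ for all $k\ge0$. For $\mu=\sum_kt_k\mu_k$ and any $l$, concavity gives $h_\mu(\epsilon)\ge\sum_{k\le l}t_k(|\log\epsilon|-k\log2)$. Therefore ${\rm mrid}(\mu)=1$.
\end{proof}

\end{document}
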